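\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem*{tm}{Theorem}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}

\title{The Khovanov--Jacobsson number as a sum of two units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every smoothly embedded torus in \(\R^4\) has
Khovanov--Jacobsson number \(2\), using neither an unknotting theorem nor a
formula for any Reidemeister map.
\end{abstract}

\maketitle

\section{Introduction}

A closed, orientable, smoothly embedded surface \(\Sigma\subset\R^4\) can be
presented by a movie of link diagrams which begins and ends with the empty
diagram. Khovanov's theory \cite{Kh} turns the movie into an endomorphism of
\(\Z\), and up to sign this depends only on \(\Sigma\)
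\cite{Jac,KhCob,BN}. Its absolute value \(n_\Sigma\) is the Khovanov--Jacobsson
number. The grading forces \(n_\Sigma=0\) when \(\chi(\Sigma)\neq0\), so among
connected surfaces only tori are of interest. After partial results of Carter,
Saito and Satoh \cite{CSS}, this case was settled independently by Rasmussen
\cite{Ras} and Tanaka \cite{Tan}.

\begin{tm}
Every smoothly embedded torus \(\Sigma\subset\R^4\) has \(n_\Sigma=2\).
\end{tm}

Rasmussen normalizes Lee's generators \cite{Lee}, computes their images under
each Reidemeister and Morse move, and returns to Khovanov homology through a
spectral sequence. Sano \cite{Sano} makes the corresponding computation in the
universal theory. Tanaka instead adds handles to \(\Sigma\). His proof rests on
the isotopy invariance of a deformed theory, on its invariance under ribbon
moves, and on the unknotting theorem of Hosokawa and Kawauchi \cite{HK}.

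The proof given here needs none of these ingredients. It works with one
arbitrary movie, and uses only that the Reidemeister maps are local, graded
homotopy equivalences. We take coefficients in
\[
R=\Z[u,v,(u-v)^{-1}].
\]
Over this ring the invariant splits into two terms, one for each orientation of
\(\Sigma\). Each term is a composite of isomorphisms, so it is a unit of \(R\).
For a torus it has degree zero, and the only such units are \(\pm1\). Exchanging
\(u\) and \(v\) exchanges the two terms, so they are equal and their sum is
\(\pm2\).

The splitting we use is known, and we include its short proof. The decomposition
by colorings comes from the proofs of Lee's theorem by Wehrli \cite{Weh} and by
Bar-Natan and Morrison \cite{BM}. Its compatibility with cobordisms is exploited
for \(\mathfrak{gl}_N\) homology over \(\mathbf C\) in \cite{ETW,MWW}. The sum
over orientations is Rasmussen's idea \cite{RasSlice,Ras}, and Sano
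\cite{Sano}, whose argument is the closest to ours, also inverts \(u-v\). What
we add is the observation that over \(R\), invertibility and symmetry already
determine the answer, so that the coefficients computed in \cite{Ras,Sano} never
have to be found.

\section{Cobordisms}

Apart from planar isotopies, which simply identify diagrams, a movie is a
sequence of \emph{elementary cobordisms} \(S\colon D\to D'\) \cite{CS}. Each is
a Reidemeister move or a Morse move (a birth, death or saddle), and changes the
diagram only inside a disk \(B\). Call orientations of \(D\) and \(D'\)
\emph{compatible} if they agree outside \(B\). Equivalently, they are induced by
an orientation of \(S\), with the usual reversal at one end. That orientation of
\(S\) is then unique. Thus an orientation of the surface described by a movie is
the same as a choice of orientations of its frames in which consecutive ones are
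compatible.

\subsection{Induced maps}
We recall the standard definitions. Consider the Frobenius algebra
\(\Z[h,t][X]/(X^2-hX-t)\) over \(\Z[h,t]\), with
\[
\epsilon(1)=0,\qquad \epsilon(X)=1,\qquad
\Delta(1)=X\otimes1+1\otimes X-h\,(1\otimes1).
\]
Its TQFT, applied to the cube of resolutions of an oriented diagram \(D\), gives
a complex \(C_{h,t}(D)\). The complex has a \(q\)-grading in which
multiplication by \(X\), \(h\), \(t\) has degree \(-2\), \(-2\), \(-4\). The
orientation affects only the grading shifts. An oriented elementary cobordism
\(S\colon D\to D'\) induces a chain map \(f_S\) of \(q\)-degree \(\chi(S)\), as
follows; see \cite[Sections 4, 6 and 8]{BN} and \cite[Proposition 6]{KhFr}.
\begin{itemize}
\item For a Morse move, \(f_S\) is the TQFT map of the birth, death or saddle,
applied to each resolution.
\item For a Reidemeister move, \(f_S\) is a homotopy equivalence. Its entries
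are \(\Z\)-linear combinations of TQFT maps of cobordisms between resolutions,
and these cobordisms are products outside \(B\).
\end{itemize}
Setting \(h=t=0\) recovers Khovanov's theory.\footnote{The various published
Reidemeister maps agree up to sign and homotopy, because a graded homotopy
equivalence between the complexes of the two tangles in a move is unique in this
sense \cite{KhCob}, \cite[Section 8]{BN}.} So for a movie of an oriented closed
surface \(\Sigma\), the composite of the maps \(f_S\) is multiplication by a
polynomial \(P\in\Z[h,t]\), and
\[
n_\Sigma=|P(0,0)|.
\]

\subsection{Change of coefficients}
Embed \(\Z[h,t]\) in \(R\) by \(h=u+v\) and \(t=-uv\), and give \(u\) and \(v\)
degree \(-2\). Put \(\delta=u-v\). Since \(\delta\) is prime in \(\Z[u,v]\), the
units of \(R\) are the elements \(\pm\delta^k\) with \(k\in\Z\). Write
\(C(D)=C_{h,t}(D)\otimes_{\Z[h,t]}R\), and let \(H(D)\) be its homology.

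The relation on \(X\) now reads \((X-u)(X-v)=0\), so the Frobenius algebra has a
basis of homogeneous idempotents
\[
a=(X-v)/\delta,\qquad b=(u-X)/\delta.
\]
We have \(\Delta(1)=\delta(a\otimes a-b\otimes b)\), and the structure maps are
\begin{equation}\label{Eq:TQFT}
\begin{gathered}
1=a+b,\qquad a^2=a,\qquad b^2=b,\qquad ab=0,\\
\Delta(a)=\delta\,a\otimes a,\qquad \Delta(b)=-\delta\,b\otimes b,\qquad
\epsilon(a)=\delta^{-1},\qquad \epsilon(b)=-\delta^{-1}.
\end{gathered}
\end{equation}
Two features of these formulas matter. Every nonzero coefficient is a unit.
Also, a cobordism has a nonzero matrix entry between two labelings of its ends
by \(a\) and \(b\) only if the label is constant on the boundary of each
component. In particular, a cobordism which is a product outside a disk
preserves the label at every point outside that disk.

\section{Canonical summands}

The \emph{edges} of a diagram \(D\) are those of its underlying four-valent
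graph, including any crossingless circles. The module \(C(D)\) has a basis of
\emph{states}, that is, resolutions with each circle labeled \(a\) or \(b\).

\begin{dfn}
A \emph{coloring} \(c\) of \(D\) assigns \(a\) or \(b\) to each edge. We let
\(C(D,c)\) be the span of the states whose labels induce \(c\).
\end{dfn}

The differential is a sum of saddles supported near the crossings, so it
preserves colorings. Hence \(C(D)=\bigoplus_c C(D,c)\) as graded complexes.

Shade the regions of \(D\) like a checkerboard, with the unbounded region white.
Given a coloring, direct each edge so that the shaded side is on its left if it
is colored \(a\), and on its right if it is colored \(b\). The shaded side
switches when we go straight through a crossing. So this rule identifies the
orientations of \(D\) with the colorings in which opposite edges at every
crossing have different colors. For an orientation \(o\), let \(H(D,o)\) be the
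homology of the corresponding summand \(C(D,o)\). An elementary cobordism does
not change the shading outside its disk \(B\), so two orientations are
compatible exactly when their colorings agree outside \(B\).

\begin{prop}\label{Prop:Map}
We have \(H(D)=\bigoplus_o H(D,o)\), summed over the orientations of \(D\). For
an elementary cobordism \(S\colon D\to D'\), the component
\(H(D,o)\to H(D',o')\) of \((f_S)_*\) is an isomorphism if \(o\) and \(o'\) are
compatible, and is zero otherwise.
\end{prop}

We begin with Morse moves, for which orientations play no role.

\begin{lem}\label{Lem:Morse}
Let \(D\to D'\) be a Morse move in a disk \(B\), and let \(c\) and \(c'\) be
colorings which agree outside \(B\). Then the component \(C(D,c)\to C(D',c')\)
of the induced map is an isomorphism.
\end{lem}

\begin{proof}
Fix a smoothing of every crossing. This resolution carries one state inducing
\(c\) if the smoothings only join edges of equal color, and none otherwise. The
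crossings lie outside \(B\), so the condition is the same for \(c'\). When it
holds, the matrix entry between the two states is a nonzero coefficient in
\eqref{Eq:TQFT}, and hence a unit. (For a saddle, the agreement of \(c\) and
\(c'\) forces all four ends on \(\partial B\) to have the same color.)
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Map}]
Suppose \(c\) is not an orientation, so that two opposite edges at some crossing
have the same color. Either smoothing joins the other two edges to these. So
either \(C(D,c)=0\), or all four edges have the same color. In the latter case
\(c\) colors both diagrams obtained by smoothing this crossing, and \(C(D,c)\)
is, up to a shift, the cone of the saddle map between the resulting summands.
By Lemma~\ref{Lem:Morse} it is acyclic. This proves the first statement.

Since \(f_S\) preserves labels outside \(B\), its components between
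incompatible orientations vanish. For a Morse move, the other components are
isomorphisms by Lemma~\ref{Lem:Morse}. For a Reidemeister move, compatibility is
a bijection between the orientations of \(D\) and those of \(D'\). Thus the
isomorphism \((f_S)_*\) is block diagonal, and each block is an isomorphism.
\end{proof}

\begin{proof}[Proof of the theorem]
Orient the torus \(\Sigma\), and choose a movie
\(\emptyset=D_0\to\dots\to D_N=\emptyset\) for it. Expand the composite
\(P\colon R\to R\) as a sum over all paths
\[
R=H(D_0,o_0)\longrightarrow H(D_1,o_1)\longrightarrow\dots\longrightarrow
H(D_N,o_N)=R.
\]
By Proposition~\ref{Prop:Map}, a path contributes zero unless consecutive
orientations are compatible, that is, unless it comes from an orientation of
\(\Sigma\). As \(\Sigma\) is connected, there are exactly two such paths, and
\[
P=P_++P_-.
\]
By the same proposition, \(P_+\) is a composite of isomorphisms, so it is a unit
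of \(R\). It is homogeneous of degree \(\chi(\Sigma)=0\). Therefore
\(P_+=\pm1\).

Let \(\sigma\) be the automorphism of \(R\) which exchanges \(u\) and \(v\). It
fixes \(h\) and \(t\), so it acts on each \(C(D)=C_{h,t}(D)\otimes R\),
commuting with the differential and with the maps \(f_S\). It exchanges \(a\)
and \(b\), so it carries \(C(D,o)\) to \(C(D,-o)\). Hence it exchanges the two
paths, and \(P_-=\sigma(P_+)=P_+\). Thus \(P\) is the constant polynomial
\(\pm2\), and \(n_\Sigma=2\).
\end{proof}

For a connected surface of any genus \(g\), the unit \(P_+\) has degree
\(2-2g\), and the same argument gives
\(P=\pm\bigl(\delta^{g-1}+(-\delta)^{g-1}\bigr)\). Since \(\delta^2=h^2+4t\),
this recovers, up to sign, the formulas of Tanaka \cite[Theorem 1.1]{Tan} and
Sano \cite[Theorem 2]{Sano}.

\begin{thebibliography}{99}

\bibitem{BN}
D.~Bar-Natan.
\newblock Khovanov's homology for tangles and cobordisms.
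\newblock {\em Geom. Topol.}, 9:1443--1499, 2005.

\bibitem{BM}
D.~Bar-Natan and K.~Morrison.
\newblock The Karoubi envelope and Lee's degeneration of Khovanov homology.
\newblock {\em Algebr. Geom. Topol.}, 6:1459--1469, 2006.

\bibitem{CS}
J.~S. Carter and M.~Saito.
\newblock Reidemeister moves for surface isotopies and their interpretation as
moves to movies.
\newblock {\em J. Knot Theory Ramifications}, 2:251--284, 1993.

\bibitem{CSS}
J.~S. Carter, M.~Saito, and S.~Satoh.
\newblock Ribbon-moves for 2-knots with 1-handles attached and
Khovanov--Jacobsson numbers.
\newblock {\em Proc. Amer. Math. Soc.}, 134:2779--2783, 2006.

\bibitem{ETW}
M.~Ehrig, D.~Tubbenhauer, and P.~Wedrich.
\newblock Functoriality of colored link homologies.
\newblock arXiv:1703.06691, 2017.

\bibitem{HK}
F.~Hosokawa and A.~Kawauchi.
\newblock Proposals for unknotted surfaces in four-spaces.
\newblock {\em Osaka J. Math.}, 16:233--248, 1979.

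\bibitem{Jac}
M.~Jacobsson.
\newblock An invariant of link cobordisms from Khovanov homology.
\newblock {\em Algebr. Geom. Topol.}, 4:1211--1251, 2004.

\bibitem{Kh}
M.~Khovanov.
\newblock A categorification of the Jones polynomial.
\newblock {\em Duke Math. J.}, 101:359--426, 2000.

\bibitem{KhCob}
M.~Khovanov.
\newblock An invariant of tangle cobordisms.
\newblock {\em Trans. Amer. Math. Soc.}, 358:315--327, 2006.

\bibitem{KhFr}
M.~Khovanov.
\newblock Link homology and Frobenius extensions.
\newblock {\em Fund. Math.}, 190:179--190, 2006.

\bibitem{Lee}
E.~S. Lee.
\newblock An endomorphism of the Khovanov invariant.
\newblock {\em Adv. Math.}, 197:554--586, 2005.

\bibitem{MWW}
K.~Morrison, K.~Walker, and P.~Wedrich.
\newblock Invariants of surfaces in smooth 4-manifolds from link homology.
\newblock arXiv:2401.06600, 2024.

\bibitem{Ras}
J.~Rasmussen.
\newblock Khovanov's invariant for closed surfaces.
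\newblock math.GT/0502527, 2005.

\bibitem{RasSlice}
J.~Rasmussen.
\newblock Khovanov homology and the slice genus.
\newblock {\em Invent. Math.}, 182:419--447, 2010.

\bibitem{Sano}
T.~Sano.
\newblock Fixing the functoriality of Khovanov homology: a simple approach.
\newblock arXiv:2008.02131, 2020.

\bibitem{Tan}
K.~Tanaka.
\newblock Khovanov--Jacobsson numbers and invariants of surface-knots derived
from Bar-Natan's theory.
\newblock {\em Proc. Amer. Math. Soc.}, 134:3685--3689, 2006.

\bibitem{Weh}
S.~Wehrli.
\newblock A spanning tree model for Khovanov homology.
\newblock math.GT/0409328, 2004.

\end{thebibliography}
\end{document}
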